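\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dec}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem{rema}{Remarks}
\newtheorem{nota}{Notation}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}{Corollary}

\title{ON THE AUTOMORPHISMS OF RIGHT-ANGLED COXETER GROUPS AND GRAPH PRODUCTS OF ARBITRARY RANK.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction.}

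Let $\Gamma$ be a simplicial graph whose vertex set $S$ has any cardinality, and let $(G_s)_{s\in S}$ be non-trivial groups. Their {\it graph product} is
$$G=\big(\mathop{\ast}_{s\in S}G_s\big)\big/\big\langle\!\big\langle\,[G_s,G_t],\ s\textrm{ and }t\textrm{ adjacent}\,\big\rangle\!\big\rangle .$$
We call $Card(S)$ the {\it rank}, and we say that two vertices are {\it opposed} if they are distinct and not adjacent. If every $G_s$ has order 2, then $G$ is a {\it right-angled Coxeter group}, and we write $W$ for $G$. Right-angled Artin groups and free products are the other main examples.\\

Two questions have guided the work on $W$:
\begin{enumerate}
\item Does $W$ determine $\Gamma$?
\item What are the automorphisms of $W$?
\end{enumerate}
The first has a positive answer in every rank, by D.G. Radcliffe [R] and A. Castella [C]. As for the second, J. Tits [T] split $\Aut(W)$ as a semidirect product. The normal factor is the group $\Conj(W)$ of automorphisms sending each generator to one of its conjugates. The other factor is a group of linear automorphisms of $W^{ab}$.

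In finite rank both factors are well understood. B. M\"uhlherr [M] gave a presentation of the first, with the partial conjugations as generators. Analogous generation theorems, all for finite graphs, are due to D.I. Fouxe-Rabinovitch [FR] for free products, to M. Laurence [L] for right-angled Artin groups, and to A. Genevois and A. Martin [GM] for the conjugating automorphisms of a graph product; see also [EH]. E. Fioravanti [F] has recently proved that every Coxeter group of finite rank has a finitely generated automorphism group.

In infinite rank the partial conjugations no longer generate $\Conj(W)$ (see [T], end of part 3, or example \ref{exline} below). Moreover, the decomposition of the linear factor in [C] is complete only under a hypothesis of ``finite thickness''.\\

In this article we answer the second question with no hypothesis on $\Gamma$. The main step is a normal form for the conjugating automorphisms of any graph product. It resembles a continued fraction expansion: it may be infinite, it is unique, and apart from a convergence condition, the expansions that occur are singled out by a rule on two consecutive terms. To our knowledge this normal form, and the bound on its length, are new in finite rank as well.\\

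The first part fixes notation and recalls the geometry of walls. The second introduces the terms of the expansion.

\begin{defi*}[Section \ref{tools}, definitions \ref{defnest} and \ref{deffollow}, proposition \ref{gamma}]
A {\it nesting} $P$ is a partial order on $S$, with a label $p(u,s)\in G_u\setminus\{1\}$ for each pair $u<s$, subject to four axioms. It defines an automorphism $\gamma_P$, a {\it simultaneous partial conjugation}, which conjugates $G_s$ by the product of the labels $p(u,s)$. It also defines a relation of {\it neighbourhood} on $S$. A nesting $Q$ {\it follows} $P$ if, for each $u$, the label $q(u,s)$ is the same for all the $P$-neighbours $s$ of $u$, and is trivial when $u$ is minimal for $P$. (A missing label counts as trivial.)
\end{defi*}

The third part contains the main theorem. A sequence of nestings is {\it normal} if each term follows the previous one and if only finitely many descending paths start from each vertex (definition \ref{defnormal}). Let $\Conj(G)$ be the group of automorphisms sending each $G_s$ onto one of its conjugates, and let $\Loc(G)=\prod_{s}\Aut(G_s)$.

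\begin{theo*}[Section \ref{main}, theorem \ref{thmain}]
For every graph product $G$, the map
$$\big(\lambda,(P_k)_{k\geq1}\big)\longmapsto \lim_{k\to\infty}\ \lambda\,\gamma_{P_k}\cdots\gamma_{P_2}\gamma_{P_1}$$
is a bijection from $\Loc(G)\times\{\textrm{normal sequences}\}$ onto $\Conj(G)$.
\end{theo*}

The sequences are indexed by the integers even when $S$ is uncountable. The length of the expansion is controlled independently of the rank, of the graph and of the vertex groups:

\begin{theo*}[Section \ref{conseq}, theorem \ref{thbounded}]
Let $\alpha\in\Conj(G)$. Suppose that $\alpha$ conjugates each vertex group by an element of length at most $L$, and $\alpha^{-1}$ by an element of length at most $M$. Then the normal sequence of $\alpha$ has at most $L(M+1)$ non-trivial terms.
\end{theo*}

This proves, for conjugating automorphisms of graph products, the analogue of the conjecture made by D. Solitar on bounded automorphisms of free groups of infinite rank (see [Co]).\\

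The fourth part treats the linear factor in arbitrary thickness and puts the pieces together.

\begin{theo*}[Section \ref{conclusion}, theorem \ref{thaut}]
Let $W$ be any right-angled Coxeter group. Every automorphism of $W$ is the product of a convergent product of simultaneous partial conjugations, a convergent product of simultaneous transvections, and a graph automorphism. In particular, partial conjugations, transvections and graph automorphisms generate a dense subgroup of $\Aut(W)$.
\end{theo*}

Several ideas are borrowed. Shortening a generator by reflecting it in the wall of another one is Nielsen's method, and we control the process by folding, in the manner of J. Stallings [St]. The geometry of sectors is the one used in [GM]. For a free product, nestings are labelled forests, close to the trees of D. McCullough and A. Miller [MM]. Making all available moves at once, in order to get a normal form governed by consecutive terms, is the principle of the Cartier--Foata [CF] and Garside normal forms. Some examples close the article.

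\section{Preliminaries.}

\subsection{Generalities on graph products.}

For $s\in S$, let $C(s)$ consist of $s$ and the vertices adjacent to it. For $X\subseteq S$, let $G_X$ be the subgroup generated by the $G_s$, $s\in X$. Killing the other vertex groups gives a retraction $G\to G_X$. In particular, distinct vertex groups are not conjugate.

We use two standard facts. They pass from finite to arbitrary graphs because each element of $G$ involves finitely many vertices.
\begin{itemize}
\item (E.R. Green [G].) Each $w\in G$ is represented by a reduced word, whose letters (or {\it syllables}) lie in the sets $G_s\setminus\{1\}$. This word is unique up to exchanging consecutive syllables from adjacent vertex groups. Multiplying by a syllable on the left (resp. right) adds, modifies or deletes one syllable that can be moved to the front (resp. end). The number of syllables is the {\it length} $|w|$.
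\item ([AM], Proposition 3.13.) The normalizer of $G_s$ is $G_{C(s)}$.
\end{itemize}

For $\alpha\in\Conj(G)$, put
$$d_s(\alpha)=\min\{|w| \mid \alpha(G_s)=wG_sw^{-1}\}.$$
We give $\Conj(G)$ the group topology in which the pointwise stabilizers of the $G_X$, $X$ finite, form a basis of neighbourhoods of $\Id$. Thus $\alpha_k\to\alpha$ means that, for each $s$, the maps $\alpha_k$ and $\alpha$ agree on $G_s$ for large $k$. We use the same topology on $\Aut(W)$, where it is that of pointwise convergence.

\subsection{Walls and sectors.}

We regard $G$ as a graph, with edges $\{w,wb\}$ for $w\in G$ and $b\in G_s\setminus\{1\}$. A {\it wall} is a conjugate of a vertex group. The edge $\{w,wb\}$ above is an {\it edge of the wall} $wG_sw^{-1}$, and of no other.

The {\it carrier} of the wall $H=gG_sg^{-1}$ is the set $gG_{C(s)}$ of endpoints of its edges. It is stable under the normalizer of $H$. The {\it sectors} of $H$ are the connected components left when its edges are removed, and $H^0$ denotes the sector containing 1. Left translation by $g$ maps the carrier and the sectors of $H$ to those of $gHg^{-1}$. Note that $d_s(\alpha)$ is the distance from 1 to the carrier of $\alpha(G_s)$.

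The following facts are known (cf. [GM]). We include their short proof.

\begin{propo}\label{walls}
Let $H$ and $K$ be distinct walls.
\begin{enumerate}
\item The group $H$ permutes its sectors simply transitively. In particular, its carrier meets each of them.
\item If $H$ and $K$ commute, their carriers meet, and $K$ stabilizes each sector of $H$.
\item If $H$ and $K$ do not commute, the carrier of $K$ lies in a single sector of $H$, which we denote by $\Sigma(H,K)$. Moreover $G=\Sigma(H,K)\cup\Sigma(K,H)$.
\end{enumerate}
\end{propo}
\proof For the first two points we may take $H=G_s$. For $w\in G$, let $c(w)\in G_s$ be the syllable from $G_s$ that can be moved to the front of a reduced word for $w$, or 1 if there is none. Then $c(aw)=a\,c(w)$ for $a\in G_s$. Along an edge $\{w,wb\}$, the value of $c$ changes exactly when $b\in G_s$ and $w\in G_{C(s)}$, that is, when the edge is an edge of $H$. The fibre $c^{-1}(1)$ is closed under taking prefixes of reduced words, so it is connected. Hence the sectors are the fibres of $c$, which gives the first point.

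If $K=gG_tg^{-1}$ commutes with $G_s$, it lies in $G_{C(s)}$. Applying the retraction onto $G_{C(s)}$, we see that $t\in C(s)$ and that $g$ may be chosen in $G_{C(s)}$. Then $g$ lies in both carriers. Since $K\neq H$, we have $t\neq s$, so $K\subseteq G_{C(s)\setminus\{s\}}$. Thus $c(ka)=a$ for $k\in K$ and $a\in G_s$, which gives the second point.

The carrier of $K$ is connected by edges whose walls are equal to $K$ or commute with $K$. If $H$ does not commute with $K$, this carrier therefore lies in one sector of $H$. Finally, a shortest path from a vertex $w$ to the union of the two carriers contains no edge of $H$ or of $K$. If it ends in the carrier of $K$, then $w\in\Sigma(H,K)$. Otherwise $w\in\Sigma(K,H)$. \qed

\subsection{The Coxeter case.}\label{coxeter}

Let $G=W$, and identify $s\in S$ with the generator of $G_s$. Let $[X]$ denote the $\F_2$-vector space with basis $X$, so that $W^{ab}=[S]$. Every involution of $W$ is conjugate to a product of pairwise adjacent generators ([T], Proposition 1). Hence $\Conj(W)$ is the kernel of $\Aut(W)\to\Aut([S])$. The group $\Loc(W)$ is trivial.

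Write $t\preceq s$ if $C(s)\subseteq C(t)$. This is a preorder, and $\{t\mid t\preceq s\}$ is the {\it cell} of $s$ in the language of [C]. We call a linear map $\varphi$ of $[S]$ {\it triangular} if each $\varphi(s)$ is a sum of elements $t\preceq s$. Let $K(\Gamma)$ be the group of linear automorphisms $\varphi$ such that $\varphi$ and $\varphi^{-1}$ are triangular. It embeds continuously in $\Aut(W)$: the element $\varphi$ sends $s$ to the product of the generators occurring in $\varphi(s)$.

By [T] (Corollaire 1) and [C] (sections 4.1 and 4.2), in every rank there is a subgroup $A$ of $\Aut(\Gamma)$ such that
\begin{equation}\label{split}
\Aut(W)=\Conj(W)\rtimes\big(K(\Gamma)\rtimes A\big).
\end{equation}

\section{Tools.}\label{tools}

\subsection{Nestings and states.}

\begin{defi}[Nestings]\label{defnest}
Let $P=(p(u,s))_{u,s\in S}$ be a family with $p(u,s)\in G_u$. Write $u<s$ when $p(u,s)\neq1$, and put $D(s)=\{u\mid u<s\}$. We call $P$ a {\it nesting} if:
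\begin{description}
\item[(N1)] each $D(s)$ is finite and consists of vertices opposed to $s$;
\item[(N2)] if $s$ and $t$ are adjacent and both opposed to $u$, then $p(u,s)=p(u,t)$;
\item[(N3)] if $u<s<t$, then $p(u,t)=p(u,s)$;
\item[(N4)] two opposed elements of $D(s)$ are always comparable for $<$.
\end{description}
By (N1) and (N3), $<$ is a strict partial order. The nesting is {\it trivial} if all the $p(u,s)$ are.
\end{defi}

We fix a nesting $P$ until the end of section \ref{simult}.

\begin{defi}[States]
A {\it state} is a family $\delta=(\delta(u))_{u\in S}$, with $\delta(u)\in G_u$, whose support $\{u\mid\delta(u)\neq1\}$ is finite and which satisfies:
\begin{description}
\item[(S1)] if $\delta(s)\neq1$ and $u<s$, then $\delta(u)=p(u,s)$;
\item[(S2)] two opposed elements of the support are always comparable.
\end{description}
A vertex $s$ is {\it free} at $\delta$ if $\delta(u)=p(u,s)$ for every $u$ opposed to $s$.
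\end{defi}

\begin{nota}
List the support of a state $\delta$ as $u_1,\ldots,u_n$, so that $u_i<u_j$ implies $i<j$. Put
$$[\delta]=\delta(u_1)\cdots\delta(u_n)\quad\textrm{and}\quad\dec\delta=\delta(u_n)\cdots\delta(u_1).$$
By (S2), incomparable elements of the support are adjacent, so these products do not depend on the list. We write $\delta^s$ for the family obtained from $\delta$ by replacing $\delta(s)$ with 1. We write $p_s$ for the family $u\mapsto p(u,s)$. By (N3) and (N4), $p_s$ is a state, and $s$ is free at $p_s$.
\end{nota}

\begin{lem}\label{states}
\begin{enumerate}
\item Every maximal element of the support of a state is free at that state.
\item Let $s$ be free at $\delta$. Then $\delta^s$ is a state at which $s$ is free, and
$$\dec\delta=\delta(s)\dec{\delta^s},\qquad[\delta]=[\delta^s]\,\delta(s)=[p_s]\,\delta(s)\,c,$$
where $c$ is a product of elements of vertex groups adjacent to $s$.
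\item If $s$ and $t$ are adjacent, they are both free at some state $\delta$ with $\delta(s)=\delta(t)=1$.
\end{enumerate}
\end{lem}
\proof Let $s$ be maximal in the support of $\delta$, and let $u$ be opposed to $s$. If $u<s$, then $\delta(u)=p(u,s)$ by (S1). Otherwise both are trivial, by (S2) and maximality. This is the first point.

Let $s$ be free at $\delta$. The elements of the support that are opposed to $s$ are exactly those of $D(s)$, and $\delta$ agrees with $p_s$ on them. In particular, no element of the support is above $s$, so $\delta^s$ is a state. We can list the support with $D(s)$ first, then the vertices adjacent to $s$, and then $s$ if it occurs. The second point follows.

Let $s$ and $t$ be adjacent. By (N2), $p_s$ and $p_t$ agree on $D(s)\cap D(t)$. Let $\delta$ be their common extension, with support $D(s)\cup D(t)$. It satisfies (S1) by (N3). For (S2), let $u<s$ and $v<t$ be opposed; note that $v\neq s$. If $v$ is opposed to $s$, then $v<s$ by (N2), and (N4) applies. If $v$ is adjacent to $s$, then $u<v$ by (N2). So $\delta$ is a state. By (N2) again, $s$ and $t$ are free at $\delta$. \qed

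\begin{defi}[Neighbours. Succession]\label{deffollow}
Two vertices are {\it $P$-neighbours} if they are opposed and are both free at some state. A nesting $Q=(q(u,s))$ {\it follows} $P$ if, for every $u\in S$:
\begin{itemize}
\item $q(u,s)$ has the same value for all the $P$-neighbours $s$ of $u$;
\item this value is 1 if $u$ is minimal for $P$.
\end{itemize}
\end{defi}

\begin{rema}\label{remfollow}
{\bf a.} If $u$ is maximal in $D(s)$, then $u$ and $s$ are free at $p_s$, so they are neighbours. Hence every non-minimal vertex has a neighbour.

{\bf b.} The trivial nesting follows every nesting. It is followed only by itself.
\end{rema}

\subsection{Simultaneous partial conjugations.}\label{simult}

\begin{propo}\label{gamma}
There is an automorphism $\gamma_P\in\Conj(G)$ such that, for $a\in G_s$,
$$\gamma_P(a)=[p_s]\,a\,[p_s]^{-1}\quad\textrm{and}\quad\gamma_P^{-1}(a)=\dec{p_s}^{-1}a\,\dec{p_s}.$$
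For every state $\delta$, we have $\gamma_P(\dec\delta)=[\delta]$.
\end{propo}
\proof If $s$ is free at $\delta$ and $\delta(s)=1$, then $[p_s]$ and $[\delta]$ act on $G_s$ by the same conjugation (lemma \ref{states}.2). By lemma \ref{states}.3, the first formula therefore agrees with a single inner automorphism on any two adjacent vertex groups. So it defines an endomorphism $\gamma_P$.

We prove the last assertion by induction on the size of the support. If $s$ is maximal in the support of $\delta$, then
$$\gamma_P(\dec\delta)=\gamma_P(\delta(s))\,\gamma_P(\dec{\delta^s})=[\delta^s]\,\delta(s)\,[\delta^s]^{-1}\,[\delta^s]=[\delta].$$

Inverting all the labels gives a nesting $P^-$, and $\gamma_{P^-}(a)=\dec{p_s}^{-1}a\,\dec{p_s}$ for $a\in G_s$. Since $\gamma_P(\dec{p_s})=[p_s]$, we get $\gamma_P\gamma_{P^-}=\Id$. By symmetry $\gamma_{P^-}\gamma_P=\Id$. \qed\\

Let $a\in G_u$, and let $Z$ be a connected component of the graph induced on $S\setminus C(u)$. The corresponding {\it partial conjugation} conjugates $G_Z$ by $a$ and fixes the other vertex groups.

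\begin{lem}\label{approx}
The automorphism $\gamma_P$ lies in the closure of the subgroup generated by the partial conjugations.
\end{lem}
\proof For $X\subseteq S$, let $P_X$ be the nesting obtained by replacing $p(u,s)$ with 1 whenever $u\notin X$. The maps $\gamma_{P_X}$ and $\gamma_P$ agree on $G_s$ as soon as $D(s)\subseteq X$. So it suffices to treat $\gamma_{P_X}$ for finite $X$. If $u$ is minimal in $X$, the defining formula gives $\gamma_{P_X}=\gamma_{P_{X\setminus\{u\}}}\gamma_{P_{\{u\}}}$. We may therefore take $X=\{u\}$. By (N2), $p(u,\cdot)$ is constant on each component of $S\setminus C(u)$. Hence, on any finite set of vertex groups, $\gamma_{P_{\{u\}}}$ agrees with a product of partial conjugations. \qed

\subsection{The nesting of an automorphism. Folding.}

Let $\alpha\in\Conj(G)$ and put $H_s=\alpha(G_s)$. These walls are pairwise distinct, and two of them commute exactly when their indices are adjacent.

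\begin{nota}
For $w\in G$ and $u\in S$, define $\delta_w(u)\in G_u$ by $w\in\alpha(\delta_w(u))\,H_u^0$. For $u$ and $s$ opposed, define $p(u,s)\in G_u$ by
$$\Sigma(H_u,H_s)=\alpha(p(u,s))\,H_u^0,$$
and put $p(u,s)=1$ for the other pairs. Proposition \ref{walls} shows that these definitions make sense. The family $(p(u,s))$ is denoted by $P(\alpha)$. Thus $u<s$ means that the wall $H_u$ separates 1 from the carrier of $H_s$.
\end{nota}

\begin{propo}\label{Palpha}
The family $P(\alpha)$ is a nesting, and each $\delta_w$ is one of its states. If $w$ lies in the carrier of $H_s$, then $s$ is free at $\delta_w$.
\end{propo}
\proof If $w$ lies in the carrier of $H_s$, then by definition $\delta_w(u)=p(u,s)$ for $u$ opposed to $s$. Every $\delta_w$ has finite support, since a path from 1 to $w$ has finitely many edges. This gives (N1). Axiom (N2) holds because commuting walls have intersecting carriers.

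Suppose $u<s$ and $\delta_w(s)\neq1$. Since $1\notin\Sigma(H_u,H_s)$, proposition \ref{walls}.3 gives $\Sigma(H_s,H_u)=H_s^0$. This sector does not contain $w$, so $w\in\Sigma(H_u,H_s)$. This is (S1).

Suppose $u$ and $v$ are opposed and in the support of $\delta_w$. By proposition \ref{walls}.3 we may assume $w\in\Sigma(H_u,H_v)$. Then $p(u,v)=\delta_w(u)\neq1$. This is (S2). Taking $w$ in the carrier of $H_s$ gives (N4).

Finally let $u<s<t$. Every $w$ in the carrier of $H_t$ has $\delta_w(s)\neq1$, hence $\delta_w(u)=p(u,s)$ by (S1). This carrier thus lies in one sector of $H_u$, so $H_u$ does not normalize $H_t$. Therefore $u$ and $t$ are opposed, and $p(u,t)=p(u,s)$. \qed

\begin{defi}[Reduction. Folding]
The {\it reduction} of $\alpha$ is $\alpha'=\alpha\,\gamma_{P(\alpha)}^{-1}$. The {\it folding} associated with $\alpha$ is the map $f:G\to G$ given by
$$f(w)=\alpha(\dec{\delta_w})^{-1}w=\alpha'([\delta_w])^{-1}w.$$
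\end{defi}

\begin{lem}\label{fold}
\begin{enumerate}
\item We have $f(1)=1$. The map $f$ identifies the two ends of every edge of a wall $H_s$, and sends every other edge to an edge.
\item The map $f$ sends the carrier of $\alpha(G_s)$ into the carrier of $\alpha'(G_s)$.
\item We have $d_s(\alpha')\leq d_s(\alpha)-Card(D(s))$, and $d_u(\alpha)<d_s(\alpha)$ for $u<s$.
\end{enumerate}
\end{lem}
\proof The state $\delta_1$ is trivial, so $f(1)=1$. An edge of $H_s$ has the form $\{w,\alpha(a)w\}$ with $a\in G_s$. Crossing it changes only the $s$-coordinate of $\delta_w$, which is multiplied by $a$ on the left. As $s$ is free at both states, lemma \ref{states}.2 gives $\dec{\delta_{\alpha(a)w}}=a\dec{\delta_w}$. Hence $f(\alpha(a)w)=f(w)$. The two ends of any other edge have the same state, so $f$ acts on them by the same left translation.

Let $w$ lie in the carrier of $H_s$. By lemma \ref{states}.2, $[\delta_w]$ conjugates $G_s$ onto $\gamma_{P(\alpha)}(G_s)$. So $\alpha'([\delta_w])$ conjugates $\alpha'(G_s)$ onto $H_s$, which gives the second point.

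A shortest path from 1 to the carrier of $H_s$ contains an edge of $H_u$ for each $u<s$. This gives $d_u(\alpha)<d_s(\alpha)$. Applying $f$ to the path gives the other inequality. \qed

\section{The normal form of a conjugating automorphism.}

\subsection{The local rule.}

We first determine which automorphisms have a given reduction $\beta$. The answer depends only on the nesting of $\beta$.

\begin{propo}\label{local}
Let $\beta\in\Conj(G)$ and let $P$ be a nesting. Then $P(\beta\gamma_P)=P$ if and only if $P(\beta)$ follows $P$.
\end{propo}
\proof Put $\alpha=\beta\gamma_P$, $H_s=\alpha(G_s)$ and $K_s=\beta(G_s)$. The order, the labels, the states and the neighbours are those of $P$.

Since $\beta([p_u])$ conjugates $K_u$ onto $H_u$, the map $A\mapsto\overline A=\beta([p_u])A$ is a bijection from the sectors of $K_u$ to those of $H_u$. It is the identity if $u$ is minimal. Let $u$ be free at a state $\delta$. By lemma \ref{states}.2 and proposition \ref{walls}.2, the element $\beta([\delta])$ also conjugates $K_u$ onto $H_u$, and
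$$\beta([\delta])A=\beta([p_u])\,\beta(\delta(u))\,A=\alpha(\delta(u))\,\overline A.$$
If $u$ and $s$ are neighbours, apply this to a state at which both are free. Then $\delta(u)=p(u,s)$, and $\beta([\delta])$ conjugates the pair $(K_u,K_s)$ onto $(H_u,H_s)$. Thus, for neighbours,
\begin{equation}\label{transport}
\Sigma(H_u,H_s)=\alpha(p(u,s))\,\overline{\Sigma(K_u,K_s)}.
\end{equation}

Suppose $P(\alpha)=P$. Then (\ref{transport}) gives $\overline{\Sigma(K_u,K_s)}=H_u^0$ for every neighbour $s$ of $u$. So $\Sigma(K_u,K_s)$ does not depend on the neighbour $s$, and it contains 1 if $u$ is minimal. This says that $P(\beta)$ follows $P$.

Conversely, suppose that $P(\beta)$ follows $P$. For each $u$ there is a sector $A_u$ of $K_u$ which equals $\Sigma(K_u,K_s)$ for every neighbour $s$, and which contains 1 if $u$ is minimal. Put $B_u=\overline{A_u}$. By (\ref{transport}),
\begin{equation}\label{neigh}
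\Sigma(H_u,H_s)=\alpha(p(u,s))\,B_u\quad\textrm{whenever $u$ and $s$ are neighbours.}
\end{equation}
We must show that $B_u=H_u^0$ and that (\ref{neigh}) holds for all opposed pairs. The carrier of $H_s$ meets $G\setminus B_s$, so the latter will follow from
\begin{equation}\label{incl}
G\setminus B_s\subseteq\alpha(p(u,s))\,B_u\quad\textrm{for $u$ and $s$ opposed.}
\end{equation}

{\it First case: $u<s$.} If $u$ is maximal in $D(s)$, the two vertices are neighbours. Then $\Sigma(H_s,H_u)=B_s$, and (\ref{incl}) results from (\ref{neigh}) and proposition \ref{walls}.3. Otherwise choose $v$ with $u<v<s$. By induction on the number of vertices between $u$ and $s$,
$$G\setminus B_s\subseteq\alpha(p(v,s))B_v\subseteq G\setminus B_v\subseteq\alpha(p(u,v))B_u,$$
and $p(u,v)=p(u,s)$ by (N3). In particular, $G\setminus B_s\subseteq G\setminus B_u$ whenever $u\leq s$.

Taking $u$ minimal with $u\leq s$, we deduce that $1\in B_u\subseteq B_s$. So $B_s=H_s^0$ for every $s$.

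{\it Second case: $s<u$.} Here we check (\ref{neigh}) directly, in place of (\ref{incl}). By the first case, $1\notin\Sigma(H_s,H_u)$. By proposition \ref{walls}.3, $\Sigma(H_u,H_s)=H_u^0=B_u$, as required.

{\it Third case: $u$ and $s$ are incomparable.} We have to show that $G\setminus B_u$ and $G\setminus B_s$ are disjoint. These sets only grow when $u$ and $s$ are lowered. We may therefore assume that $(u,s)$ is the only opposed and incomparable pair $(u_1,s_1)$ with $u_1\leq u$ and $s_1\leq s$.

If some $v\in D(u)\cap D(s)$ has $p(v,u)\neq p(v,s)$, then by the first case the two sets lie in different sectors of $H_v$, and we are done. Otherwise $p_u$ and $p_s$ have a common extension $\delta$ with support $D(u)\cup D(s)$. It satisfies (S1) by (N3), and (S2) by (N4) and our assumption. If $v<s$ is opposed to $u$, then $v$ and $u$ are comparable by assumption. As $u<v$ would give $u<s$, we have $v<u$. So $u$ is free at $\delta$, and by symmetry so is $s$. Thus $u$ and $s$ are neighbours. Now (\ref{neigh}) and proposition \ref{walls}.3 give $G=B_u\cup B_s$.

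Hence (\ref{neigh}) holds for all opposed pairs, with $B_u=H_u^0$. That is, $P(\alpha)=P$. \qed

\subsection{Convergence of the reductions.}

For $\alpha\in\Conj(G)$, put $\alpha_0=\alpha$ and $\alpha_{k+1}=(\alpha_k)'$. By lemma \ref{fold}.3, each sequence $(d_x(\alpha_k))_k$ is non-increasing. We show that it reaches 0, within a time which does not involve the rank.

\begin{lem}\label{pingpong}
Let $\beta\in\Conj(G)$ and let $R$ be a set of minimal elements of $P(\beta)$. If $\beta(G_R)$ contains a non-trivial element of $G_x$, then $\beta(G_x)=G_x$.
\end{lem}
\proof Write $\delta_w$ for the states attached to $\beta$, and $\varepsilon_w$ for those attached to $\Id$, whose nesting is trivial. Thus $\varepsilon_w(s)$ is the initial syllable of $w$ in $G_s$, or 1. We claim that $\delta_{\beta(g)}(s)=\varepsilon_g(s)$ for $g\in G_R$ and $s\in R$.

We use induction on $|g|$. Write $g=ah$ with $a\in G_u$, $u\in R$ and $|h|<|g|$. In passing from $h$ to $g$, both $u$-coordinates are multiplied by $a$. So they remain equal, and their value is $\varepsilon_g(u)=a\neq1$. If $s$ is adjacent to $u$, neither $s$-coordinate changes, by proposition \ref{walls}.2. If $s\in R$ is opposed to $u$, then $s$ and $u$ are incomparable in both nestings, so both $s$-coordinates are trivial by (S2). This proves the claim.

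Now let $\beta(g)\in G_x\setminus\{1\}$ with $g\in G_R$. By the claim, some wall $\beta(G_s)$ separates 1 from $\beta(g)$. These two vertices are joined by an edge of the wall $G_x$. Hence $\beta(G_s)=G_x$, and $s=x$ since $G_s$ and $G_x$ are conjugate. \qed

\begin{propo}\label{time}
Let $x\in S$, and let $X\subseteq S$ be a finite set with $\alpha^{-1}(G_x)\subseteq G_X$. Put $n=\sum_{s\in X}d_s(\alpha)$. Then for $k\geq n$ we have $\alpha_k(G_x)=G_x$, and the restriction of $\alpha_k$ to $G_x$ does not depend on $k$.
\end{propo}
\proof For each $s\in X$, choose a shortest path from 1 to the carrier of $\alpha(G_s)$. Let $Y_0$ be the set of vertices of these paths, so that $Card(Y_0)\leq n+1$. Let $f_k$ be the folding associated with $\alpha_k$, and put $Y_{k+1}=f_k(Y_k)$. By lemma \ref{fold}.1, each $Y_k$ is connected and contains 1. Put
$$R_k=\{s\in S\mid Y_k\textrm{ meets the carrier of }\alpha_k(G_s)\}.$$
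We have $X\subseteq R_0$, and $R_k\subseteq R_{k+1}$ by lemma \ref{fold}.2.

If $s\in R_k$ and $u<s$ in $P(\alpha_k)$, then $Y_k$ meets two sectors of $\alpha_k(G_u)$, so $u\in R_k$. By the formulas of proposition \ref{gamma}, $\gamma_{P(\alpha_k)}$ therefore maps $G_{R_k}$ onto itself. Hence $\alpha_k(G_{R_k})=\alpha_{k+1}(G_{R_k})\subseteq\alpha_{k+1}(G_{R_{k+1}})$. It follows that $G_x\subseteq\alpha_k(G_{R_k})$ for all $k$.

If $Y_k$ contains both ends of an edge of some wall $\alpha_k(G_u)$, then $Card(Y_{k+1})<Card(Y_k)$. So there is $k\leq n$ for which this does not happen. Then $Y_k$ lies in the sector $\alpha_k(G_u)^0$ for every $u$, and all the elements of $R_k$ are minimal in $P(\alpha_k)$. Lemma \ref{pingpong} gives $\alpha_k(G_x)=G_x$.

Whenever $\alpha_j(G_x)=G_x$, the vertex $x$ is minimal in $P(\alpha_j)$, so $\alpha_{j+1}$ and $\alpha_j$ agree on $G_x$. The proposition follows. \qed

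\subsection{Main theorem.}\label{main}

\begin{defi}[Normal sequences]\label{defnormal}
Let $(P_k)_{k\geq1}$ be a sequence of nestings, with orders $<_k$. A {\it descending path from $s$} is a finite sequence
$$s=s_0>_{k_1}s_1>_{k_2}\cdots>_{k_m}s_m,\qquad m\geq0,\quad k_1<k_2<\cdots<k_m,$$
the indices $k_i$ being part of the data. The sequence $(P_k)$ is {\it normal} if $P_{k+1}$ follows $P_k$ for all $k$, and if there are only finitely many descending paths from each $s\in S$.
\end{defi}

The second condition is automatic when $P_k$ is trivial for large $k$. If $S$ is finite, it is equivalent to that property.

\begin{theo}\label{thmain}
Let $G$ be any graph product. If $\lambda\in\Loc(G)$ and $(P_k)$ is a normal sequence, then $\lambda\,\gamma_{P_k}\cdots\gamma_{P_1}$ converges to an element of $\Conj(G)$. Every $\alpha\in\Conj(G)$ arises in this way from exactly one pair, namely
$$\lambda=\lim_k\alpha_k,\qquad P_k=P(\alpha_{k-1}).$$
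\end{theo}
\proof We write $\gamma_k$ for $\gamma_{P_k}$.

Let $\alpha\in\Conj(G)$ and put $P_k=P(\alpha_{k-1})$. Since $\alpha_{k-1}=\alpha_k\gamma_k$, proposition \ref{local} shows that $P_{k+1}$ follows $P_k$. By lemma \ref{fold}.3, for each $s$ there are at most $d_s(\alpha)$ pairs $(u,k)$ with $u<_ks$. By the same lemma, the integers $d_{s_{i-1}}(\alpha_{k_i-1})$ along a descending path are positive and strictly decreasing, so a path from $s$ has at most $d_s(\alpha)$ steps. Hence $(P_k)$ is normal. By proposition \ref{time}, $\alpha_k$ converges to some $\lambda\in\Loc(G)$. Therefore $\lambda\gamma_k\cdots\gamma_1=\lambda\alpha_k^{-1}\alpha$ converges to $\alpha$.

Conversely, let $(P_k)$ be a normal sequence. For $m\geq k\geq0$, put $\beta_{k,m}=\gamma_m\cdots\gamma_{k+1}$. The nesting of $\beta_{m,m}=\Id$ is trivial, so it follows $P_m$. By proposition \ref{local} and descending induction on $k$,
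\begin{equation}\label{trunc}
P(\beta_{k,m})=P_{k+1}\quad\textrm{for }k<m.
\end{equation}

Fix $k$ and $s$. Let $E_m$ be the set of endpoints of the descending paths from $s$ whose indices are at most $m$. By induction on $m$, we have $\beta_{k,m}(G_s)\subseteq G_{E_m}$. If $m$ exceeds all the indices in the descending paths from $s$, then every element of $E_m$ is minimal for $P_{m+1}$, so $\gamma_{m+1}$ is the identity on $G_{E_m}$. Hence $\beta_{k,m}$ is eventually constant on $G_s$. So is $\beta_{k,m}^{-1}=\gamma_{k+1}^{-1}\cdots\gamma_m^{-1}$, because $\gamma_m$ is the identity on $G_s$ for large $m$. The two limits are mutually inverse endomorphisms. Thus $\beta_k=\lim_m\beta_{k,m}$ exists in $\Conj(G)$. Moreover $\beta_k=\beta_{k+1}\gamma_{k+1}$ and $\beta_k\to\Id$.

The label $p(u,s)$ of an automorphism depends only on its restrictions to $G_u$ and $G_s$. So (\ref{trunc}) gives $P(\beta_k)=P_{k+1}$. An element $\lambda$ of $\Loc(G)$ is an automorphism of the graph $G$ fixing 1, so $P(\lambda\beta_k)=P_{k+1}$ as well. The successive reductions of $\alpha=\lambda\beta_0$ are therefore the $\lambda\beta_k$. Hence $P_k=P(\alpha_{k-1})$ and $\lambda=\lim\alpha_k$, which proves uniqueness. \qed

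\subsection{Consequences.}\label{conseq}

Theorem \ref{thmain} and lemma \ref{approx} give at once:

\begin{cor}\label{dense}
The partial conjugations and $\Loc(G)$ generate a dense subgroup of $\Conj(G)$.
\end{cor}

When $S$ is finite the topology is discrete, and this is the known generation theorem ([M], [GM]).

\begin{defi}[Boundedness]
An element $\alpha$ of $\Conj(G)$ is {\it bounded} if the numbers $L=\sup_sd_s(\alpha)$ and $M=\sup_sd_s(\alpha^{-1})$ are finite. The {\it size} of a nesting is $\sup_sCard(D(s))$.
\end{defi}

\begin{theo}\label{thbounded}
If $\alpha$ is bounded, all the nestings $P_k$ of its normal sequence have size at most $L$, and $P_k$ is trivial for $k>L(M+1)$. Consequently, the bounded elements of $\Conj(G)$ form the subgroup generated by $\Loc(G)$ and the $\gamma_P$ with $P$ of finite size.
\end{theo}
\proof The bound on the size comes from lemma \ref{fold}.3. For $x\in S$, we have $\alpha^{-1}(G_x)=wG_xw^{-1}$ with $|w|\leq M$. So proposition \ref{time} applies with $Card(X)\leq M+1$, hence with $n\leq L(M+1)$. Therefore $\alpha_{L(M+1)}\in\Loc(G)$, and the later nestings are trivial.

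The bounded elements form a subgroup, since $d_s(\alpha\beta)\leq(2L+1)\,d_s(\beta)+L$. This subgroup contains $\Loc(G)$ and, by proposition \ref{gamma}, the $\gamma_P$ with $P$ of finite size. \qed

\begin{rema}
{\bf a.} For a right-angled Coxeter group of finite rank there are finitely many nestings. Theorem \ref{thmain} then identifies $\Conj(W)\setminus\{\Id\}$ with the set of finite paths in a finite directed graph. Its vertices are the non-trivial nestings, and it has an arrow from $P$ to $Q$ when $Q$ follows $P$.

{\bf b.} The normal sequence involves no choice. Hence an element of $\Conj(W)$ commutes with a graph automorphism $\sigma$ if and only if all its nestings are $\sigma$-invariant.
\end{rema}

\section{The group {\boldmath $\Aut(W)$}.}

We return to a right-angled Coxeter group $W$ and to the notation of section \ref{coxeter}.

\subsection{The group {\boldmath $K(\Gamma)$} in arbitrary thickness.}

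\begin{defi}[Simultaneous transvections]
A {\it simultaneous transvection} is a triangular linear map $\tau$ for which there is a partition $S=U\sqcup V$ such that $\tau(v)=v$ for $v\in V$, and $\tau(u)\in u+[V]$ for $u\in U$. It is a {\it transvection} if $U=\{u\}$ and $\tau(u)=u+v$ with $v\in V$.
\end{defi}

Such a map satisfies $\tau^2=\Id$, so it belongs to $K(\Gamma)$. On any finite subset of $S$ it agrees with a product of transvections. The same definitions apply to any preordered set in place of $S$.

\begin{lem}\label{countable}
Let $B$ be a finite or countable preordered set, and let $\psi$ be an automorphism of $[B]$ such that $\psi$ and $\psi^{-1}$ are triangular. There are simultaneous transvections $\tau_1,\tau_2,\ldots$ such that each $x\in B$ is fixed by $\psi\tau_1\cdots\tau_k$ for large $k$.
\end{lem}
\proof Enumerate $B$. It suffices to show that, given $x\in B$, one can multiply $\psi$ on the right by at most two simultaneous transvections so that the product fixes $x$ and all the elements of $B$ that $\psi$ fixes. We may assume $\psi(x)\neq x$.

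Put $z=\psi^{-1}(x)$. If $x$ occurs in $z$, let $\tau$ send $x$ to $z$ and fix the rest of $B$. Then $\psi\tau$ has the required property. If $x$ does not occur in $z$, choose $y$ occurring in $z$ such that $x$ occurs in $\psi(y)$. Then $x\preceq y$ and $\psi(y)\neq y$. Let $\tau$ be the transvection $y\mapsto y+x$. Since $(\psi\tau)^{-1}(x)=z+x$, we are back in the first case. \qed

\begin{theo}\label{thlinear}
For every $\varphi\in K(\Gamma)$, there is a sequence of simultaneous transvections $\theta_k$ such that $\varphi=\lim_k\theta_k\cdots\theta_1$.
\end{theo}
\proof Each element of $S$ lies in a finite or countable subset $X$ with $\varphi([X])=[X]$. By transfinite induction, $S$ is therefore the union of a continuous increasing chain $(S_\xi)$, with $S_0=\emptyset$, such that $\varphi([S_\xi])=[S_\xi]$ and each $B_\xi=S_{\xi+1}\setminus S_\xi$ is finite or countable. Apply lemma \ref{countable} to the automorphism induced by $\varphi$ on each quotient $[S_{\xi+1}]/[S_\xi]=[B_\xi]$. Let $\tau_k$ be the direct sum, over $\xi$, of the $k$-th maps so obtained. It is a simultaneous transvection of $[S]$. For $x\in B_\xi$, choose $n(x)\geq1$ such that $\varphi\tau_1\cdots\tau_k$ fixes $x$ modulo $[S_\xi]$ for all $k\geq n(x)$. Then $\tau_k(x)=x$ for $k>n(x)$.

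We construct elements $\varphi_k\in K(\Gamma)$ and increasing sets $F_k\subseteq\{x\mid n(x)\leq k\}$ such that:
\begin{itemize}
\item $\varphi_k$ stabilizes each $[S_\xi]$ and acts on the quotients as $\varphi\tau_1\cdots\tau_k$ does;
\item $\varphi_k$ fixes $F_k$ pointwise.
\end{itemize}
Start with $\varphi_0=\varphi$ and $F_0=\emptyset$. At step $k$, put $\psi_k=\varphi_{k-1}\tau_k$, which fixes $F_{k-1}$ pointwise, and
$$U_k=\{x\notin F_{k-1}\mid n(x)\leq k\textrm{ and }\psi_k(x)\in x+[F_{k-1}]\}.$$
Let $\tau'_k$ agree with $\psi_k$ on $U_k$ and fix the rest of $S$. It is a simultaneous transvection, which stabilizes each $[S_\xi]$ and acts trivially on the quotients. Put $\varphi_k=\psi_k\tau'_k$ and $F_k=F_{k-1}\cup U_k$. If $x\in U_k$ and $\psi_k(x)=x+z$, then $\varphi_k(x)=\psi_k(x+z)=x$. So both conditions hold.

We check that $S=\bigcup F_k$. If not, take $x\in B_\xi$ outside this union, with $\xi$ minimal. Then $x$ is fixed by every $\tau'_k$, and by $\tau_k$ for $k>n(x)$. So for $k\geq n(x)$, the vector $\psi_k(x)$ has a constant value $x+z$ with $z\in[S_\xi]$. By minimality of $\xi$, we have $z\in[F_{k-1}]$ for large $k$. Then $x\in U_k$, a contradiction.

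Thus $\varphi_k\to\Id$, and $\tau'_k\tau_k\cdots\tau'_1\tau_1=\varphi_k^{-1}\varphi$ converges to $\varphi$. \qed

\subsection{Conclusion.}\label{conclusion}

Combining (\ref{split}) with theorems \ref{thmain} and \ref{thlinear} and corollary \ref{dense}, we obtain:

\begin{theo}\label{thaut}
Let $W$ be a right-angled Coxeter group of any rank. Every automorphism of $W$ can be written
$$\Big(\lim_k\gamma_{P_k}\cdots\gamma_{P_1}\Big)\,\varphi\,\sigma$$
for a unique normal sequence $(P_k)$, a unique $\varphi\in K(\Gamma)$ and a unique $\sigma\in A\subseteq\Aut(\Gamma)$, and all such triples occur. The factor $\varphi$ is a convergent product of simultaneous transvections. The partial conjugations, the transvections and the graph automorphisms generate a dense subgroup of $\Aut(W)$.
\end{theo}

\begin{rema}
The result on $K(\Gamma)$ is weaker than the one on $\Conj(W)$ in two respects.

{\bf a.} The expansion in theorem \ref{thlinear} depends on choices.

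{\bf b.} We have not proved an analogue of theorem \ref{thbounded} for $K(\Gamma)$. We do not know whether $\varphi$ is a finite product of simultaneous transvections when all the $\varphi(s)$ and $\varphi^{-1}(s)$ have boundedly many terms.
\end{rema}

\section*{Examples.}

\begin{ex}
Suppose that $\Gamma$ has no edge, so that $G$ is a free product. A nesting is then a rooted forest with vertex set $S$, in which every child $s$ of a vertex $u$ carries a label $p(u,s)\in G_u\setminus\{1\}$. Two vertices are neighbours in three cases: they are parent and child, they are siblings with the same label, or they are both roots.

For $G_s=\Z$ and $S$ finite, theorem \ref{thmain} gives a normal form for the basis-conjugating automorphisms of a free group, by sequences of forests labelled with non-zero integers.

For $W=\langle a\rangle\ast\langle b\rangle$, the non-trivial nestings are $a<b$ and $b<a$. Each follows the other and neither follows itself. The normal sequences are the alternating words of the infinite dihedral group $\Conj(W)$.
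\end{ex}

\begin{ex}
Let $W$ be the free product of the groups $\langle s_k\rangle$, $k\in\N$. Define $\alpha$ by $\alpha(s_0)=s_0$ and $\alpha(s_k)=s_{k-1}s_ks_{k-1}$ for $k\geq1$. Its $k$-th nesting consists of the single relation $s_{k-1}<s_k$. The normal sequence never becomes trivial, although $L=1$. So the hypothesis on $\alpha^{-1}$ cannot be removed from theorem \ref{thbounded}.
\end{ex}

\begin{ex}\label{exline}
Let $S=\{s_k\mid k\in\Z\}$, where $s_k$ and $s_l$ are opposed exactly when $|k-l|=1$, and let $W$ be the corresponding Coxeter group. Each set $S\setminus C(s_k)$ is connected, so all partial conjugations are inner. The relations $s_{2k}<s_{2k\pm1}$ form a nesting $P$ of size 2, and $\gamma_P$ acts as conjugation by the infinite product of the $s_{2k}$. It moves infinitely many generators, whereas an inner automorphism of this group moves finitely many. So $\gamma_P$ is bounded but is not a product of partial conjugations.
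\end{ex}

\section*{References.}

\begin{description}
\item[\textmd{[AM]}] Y. \textsc{Antol\'in}, A. \textsc{Minasyan}. \emph{Tits alternatives for graph products.} J. reine angew. Math. \textbf{704} (2015), 55--83.
\item[\textmd{[C]}] A. \textsc{Castella}. \emph{Sur les automorphismes et la rigidit\'e des groupes de Coxeter \`a angles droits.} Journal of Algebra \textbf{301} (2006), 642--669.
\item[\textmd{[CF]}] P. \textsc{Cartier}, D. \textsc{Foata}. \emph{Probl\`emes combinatoires de commutation et r\'earrangements.} Lecture Notes in Math. \textbf{85}, Springer, 1969.
\item[\textmd{[Co]}] R. \textsc{Cohen}. \emph{Classes of automorphisms of free groups of infinite rank.} Trans. Amer. Math. Soc. \textbf{177} (1973), 99--120.
\item[\textmd{[EH]}] A. \textsc{Escalier}, C. \textsc{Horbez}. \emph{Isomorphisms and automorphisms of graph products of groups.} eprint arXiv:2607.22303.
\item[\textmd{[F]}] E. \textsc{Fioravanti}. \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups.} eprint arXiv:2608.28348.
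\item[\textmd{[FR]}] D.I. \textsc{Fouxe-Rabinovitch}. \emph{\"Uber die Automorphismengruppen der freien Produkte I.} Mat. Sbornik \textbf{8} (1940), 265--276.
\item[\textmd{[G]}] E.R. \textsc{Green}. \emph{Graph products of groups.} Ph.D. Thesis, University of Leeds (1990).
\item[\textmd{[GM]}] A. \textsc{Genevois}, A. \textsc{Martin}. \emph{Automorphisms of graph products of groups from a geometric perspective.} Proc. London Math. Soc. \textbf{119} (2019), 1745--1779.
\item[\textmd{[L]}] M.R. \textsc{Laurence}. \emph{A generating set for the automorphism group of a graph group.} J. London Math. Soc. \textbf{52} (1995), 318--334.
\item[\textmd{[M]}] B. \textsc{M\"uhlherr}. \emph{Automorphisms of graph-universal Coxeter groups.} Journal of Algebra \textbf{200} (1998), 629--649.
\item[\textmd{[MM]}] D. \textsc{McCullough}, A. \textsc{Miller}. \emph{Symmetric automorphisms of free products.} Mem. Amer. Math. Soc. \textbf{122} (1996), no. 582.
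\item[\textmd{[R]}] D.G. \textsc{Radcliffe}. \emph{Unique presentation of Coxeter groups and related groups.} Ph.D. Thesis, University of Wisconsin, Milwaukee (2001).
\item[\textmd{[St]}] J.R. \textsc{Stallings}. \emph{Topology of finite graphs.} Invent. Math. \textbf{71} (1983), 551--565.
\item[\textmd{[T]}] J. \textsc{Tits}. \emph{Sur le groupe des automorphismes de certains groupes de Coxeter.} Journal of Algebra \textbf{113} (1988), 346--357.
\end{description}

\end{document}
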